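\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lk}{\operatorname{lk}}

\title{Hopf handlebody-links with a finite symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{primary 57K12, secondary 57K30, 57M15}

\begin{document}

\begin{abstract}
We determine exactly which Hopf handlebody-links have a finite symmetry group, compute these groups, and classify these handlebody-links. This removes the simpleness hypothesis from a theorem of Y.-S.~Wang.
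\end{abstract}

\maketitle

\section{Introduction}

A Hopf link can be made from a circle in the plane by putting a small ring around one of its points. Wang \cite{Wan} makes a similar local change at the vertices of an arbitrary plane graph and thickens the result. The \emph{Hopf handlebody-links} so obtained include several of the first entries in the known tables. He shows that the \emph{simple} ones have a finite symmetry group, and notes that deciding finiteness in general is a harder problem. That problem is solved here.

\subsection*{Handlebody-links}
By a \emph{handlebody-link} we mean a union $V\subset S^3$ of finitely many disjoint handlebodies, considered up to ambient isotopy ($\simeq$). If connected, it is a \emph{handlebody-knot}. We write $\chi$ for its Euler characteristic and $E(V)$ for its exterior. It is \emph{irreducible} if it is not split and no $2$-sphere meets it in a single essential disk.

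\subsection*{Symmetry}
The \emph{symmetry group} $\MCG(S^3,V)$ consists of the isotopy classes of self-homeomorphisms of $(S^3,V)$, and $\MCG_+(S^3,V)$ is its orientation-preserving subgroup. We call $V$ \emph{Nielsen realizable} if each finite subgroup of $\MCG(S^3,V)$ lifts to a group acting on $(S^3,V)$.

Finiteness of the symmetry group is characterized by Cho--Koda \cite{CK} for connected spatial graphs. For genus two handlebody-knots, Funayoshi--Koda \cite{FK} show that it is equivalent to being non-trivial and atoroidal; see Koda--Ozawa--Wang \cite{KOW} for results on the groups that occur. For other handlebody-links, the results we know of concern special families, such as those in \cite{BPW} and \cite{Wan}.

A Hopf handlebody-link with $\chi<0$ is simple when its underlying plane graph $\Lambda_\E$ is a theta graph or is simplicial and $3$-connected \cite[Main Theorem 2]{Wan}. For these, \cite[Main Theorem 3]{Wan} gives Nielsen realizability and the isomorphisms
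\[
\MCG(S^3,V)\cong\MCG_+(S^3,V)\times\Z_2,\qquad \MCG_+(S^3,V)\cong\MCG(\Lambda_\E,\E)<O(3).
\]
Without simpleness, the exterior may contain I-bundles with infinite mapping class groups, and one has to decide which of their mapping classes extend over $V$. We use the reflection in the plane of the graph to reduce this question to one about finitely many curves.

\subsection*{Main contributions}
\begin{enumerate}[label=(\roman*)]
\item A graph-theoretic condition that is necessary and sufficient for an arbitrary Hopf handlebody-link with $\chi<0$ to have a finite symmetry group (Main Theorem \ref{teo:finite}).
\item The extension of Wang's theorem to all finite symmetry groups (Main Theorem \ref{teo:symmetry}). Nielsen realizability and the embedding in $O(3)$ always hold. The product formula fails for exactly one handlebody-link.
\item A complete combinatorial invariant for these handlebody-links (Main Theorem \ref{teo:classification}).
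\item The list of all examples with $\chi=-1$, and the exact range of genera in which non-simple handlebody-knots occur (Main Theorem \ref{teo:enumeration}).
\end{enumerate}
We do not determine the structure of the infinite symmetry groups.

Our model of $V$, and the decomposition of $E(V)$ in the simple case, come from \cite{Wan}. The theorems of McCullough \cite{McC} and Johannson \cite{Joh} were applied to handlebody-knots in \cite{FK}. The twist along three curves used below is the eyeglass twist of Freedman--Scharlemann \cite{FS}, and a twist along four curves appears in \cite{BJM}. The treatment of pseudo-Anosov pieces through compression bodies and I-bundles follows ideas of Bonahon \cite{Bon} and Oertel \cite{Oer}.

\subsection*{Conventions}
Curves are simple, closed and unoriented unless stated otherwise, and homotopies of curves are free. A \emph{meridian} is an essential curve in $\partial V$ that bounds a disk in $V$. The right-handed Dehn twist along $c$ is $T_c$, and a \emph{multitwist} is a product of powers of twists along disjoint curves. The dihedral group of order $8$ is $D_4$.

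\section{Looping and the twist graph}

\subsection{Looping}
We recall the construction in \cite{Wan}. Let $\Lambda$ be a connected graph without univalent vertices in a $2$-sphere $S_\ast\subset S^3$. A \emph{triplet} is a vertex together with two of its half-edges. \emph{Looping} at a triplet joins the two half-edges into an arc, and attaches the other half-edges at the vertex to a small circle around that arc. Given a non-empty set $\E$ of triplets at distinct vertices, the \emph{Hopf handlebody-link} $V=V^\E$ is a regular neighborhood of the graph obtained by looping at all of them. It has $\chi=\chi(\Lambda)$. If $\chi=0$, it is a connected sum of classical Hopf links, so \emph{we assume $\chi<0$ throughout}.

The system $\E$ is \emph{adequate} if the edges that occur in no triplet form a forest. Contracting this forest then gives a plane graph $\Lambda_\E$. Our first condition is:
\begin{enumerate}[label=(F\arabic*)]
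\item\label{F1} $\E$ is adequate, and $\Lambda_\E$ has no loop and no cut vertex.
\end{enumerate}
By \cite[Theorem 3.2]{Wan}, \ref{F1} holds if and only if $V$ is irreducible, and if and only if $E(V)$ is irreducible and $\partial$-irreducible.

Assume \ref{F1}. Then $V$ has the following description \cite[Section 3.1]{Wan}. Take a small ball $B_v$ around each vertex $v$ of $\Lambda_\E$. The triplets at $v$ determine disjoint \emph{chords} of the disk $B_v\cap S_\ast$, which cut it into \emph{sectors}. Drilling a \emph{tunnel} along each chord turns $B_v$ into a handlebody $W_v$. The edges, joined by the chords, form disjoint arcs and circles, which we call \emph{open} and \emph{closed strands}. Then $V$ is the union of the $W_v$ and thin tubes around the strands.

If $v$ is bivalent and has a chord, we call the solid torus $W_v$ a \emph{ring} on the strand passing through it. Let $G$ be the plane graph obtained from $\Lambda_\E$ by suppressing all bivalent vertices, and regard strands as edge paths in $G$. The graph $G$ has no loop or cut vertex, and all its valences are at least three. Every strand passes through a tunnel at a vertex of $G$ or carries a ring. If a face $f$ of $G$ has $v$ as a vertex, then $\rho_v(f)$ denotes the sector at $v$ that contains the arc $f\cap\partial B_v$ (apart from its ends, which may lie in tunnels). The second condition is:
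\begin{enumerate}[label=(F\arabic*),start=2]
\item\label{F2} $G$ has no $2$-edge cut, each open strand carries at most one ring, and no closed strand carries a ring.
\end{enumerate}

A \emph{bond} is a pair of vertices of $G$ with at least three common faces. An edge \emph{belongs} to a bond if it joins its two vertices. A \emph{connector} is an open strand without a ring that consists of two edges, each belonging to a bond. Its \emph{pivot} is the vertex through which it passes. The \emph{bond graph} has the bonds as vertices and the connectors as edges; it may have loops. The third condition is:
\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F3} the bond graph is a forest, and connectors in the same component of it have the same pivot.
\end{enumerate}

\subsection{The twist graph}
Assume \ref{F1}--\ref{F3}. For two faces $f\neq g$, let $\langle f,g\rangle$ be the unordered pair, with one exception: if $f,g$ are the two sides of an edge, which is unique by \ref{F2}, then $\langle f,g\rangle$ is the strand containing that edge.

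For two sectors $\rho,\rho'$ at the same vertex, let $[\rho,\rho']$ be the unordered pair if $\rho\neq\rho'$, and the symbol $\ast$ if $\rho=\rho'$. More generally, suppose $s_1,\dots,s_k$ is a path of distinct connectors from the vertex of $\rho$ to that of $\rho'$. Then $[\rho,s_1,\dots,s_k,\rho']$ denotes this word, up to reversal, after the following reduction has been applied at both ends as often as possible: if $s_1$ starts in $\rho$, delete $s_1$ and replace $\rho$ with the sector in which $s_1$ ends.

\begin{definition}
The \emph{twist graph} $\Theta$ is the finite bipartite graph with the following edges. Each runs from an \emph{outer} node to an \emph{inner} node.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} For each strand $s$, an edge $\mu_s$ from $s$ to $\ast$. For each triplet $\epsilon$ whose chord lies on $s$, an edge $l_\epsilon$ from $s$ to $[\rho,\rho']$, where $\rho,\rho'$ are the sectors beside the chord.
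\item\label{E2} For each pair of faces $f,g$ with at least two common vertices, and each common vertex $v$ at which $f,g$ are not consecutive, an edge $c_v(f,g)$ from $\langle f,g\rangle$ to $[\rho_v(f),\rho_v(g)]$.
\item\label{E3} Let $s_1,\dots,s_k$, $k\geq1$, be an embedded path in the bond graph, with pivot $v$, from $\{u,v\}$ to $\{u',v\}$. Let $f$ be a common face of $u,v$ that is not a side of the edge $uv$ of $s_1$, and let $g$ be a common face of $u',v$ that is not a side of the edge $u'v$ of $s_k$. Each such choice, up to reversal, gives a new outer node with two edges, one to $[\rho_v(f),\rho_v(g)]$ and one to $[\rho_u(f),s_1,\dots,s_k,\rho_{u'}(g)]$.
\end{enumerate}
\end{definition}

The edges \ref{E1} form a tree. If $G$ is simplicial and $3$-connected, there are no others. Two parallel edges count as a cycle. The last condition is:
\begin{enumerate}[label=(F\arabic*),start=4]
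\item\label{F4} $\Theta$ is a forest.
\end{enumerate}

\subsection{Hopf handlebody-links with finite symmetry}
One handlebody-link needs separate treatment. Let $G$ be the theta graph with a single chord, and with a single ring, placed on the edge that does not meet the chord. We denote the result by $V_\circ$. It has a spine consisting of a Hopf link, a short arc joining its components, and a small circle around that arc.

\begin{mtheorem}[Finiteness]\label{teo:finite}
A Hopf handlebody-link $V=V^\E$ with $\chi<0$ has a finite symmetry group if and only if $V\simeq V_\circ$ or \ref{F1}--\ref{F4} hold.
\end{mtheorem}

When \ref{F1}--\ref{F4} hold, Section \ref{subsec:symm} builds from $G$, its chords and its rings a finite complex $\Pi$ of marked polyhedra.

\begin{mtheorem}[Finite symmetry]\label{teo:symmetry}
Let $V$ be a Hopf handlebody-link with $\chi<0$ and a finite symmetry group. Then $V$ is Nielsen realizable, and $\MCG_+(S^3,V)$ is isomorphic to a subgroup of $O(3)$. Moreover,
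\begin{enumerate}[label=(\roman*)]
\item if $V\not\simeq V_\circ$, then $\MCG(S^3,V)\cong\MCG_+(S^3,V)\times\Z_2$ and $\MCG_+(S^3,V)\cong\Aut(\Pi)$;
\item $\MCG(S^3,V_\circ)\cong D_4$ and $\MCG_+(S^3,V_\circ)\cong\Z_2^2$.
\end{enumerate}
\end{mtheorem}

The group $\Aut(\Pi)$ cannot be replaced with $\MCG(\Lambda_\E,\E)$ in general; see Remark \ref{rem:examples}. The next result extends \cite[Theorem 3.9]{Wan}.

\begin{mtheorem}[Classification]\label{teo:classification}
Two Hopf handlebody-links that satisfy \ref{F1}--\ref{F4} are equivalent if and only if their complexes $\Pi$ are isomorphic.
\end{mtheorem}

\begin{mtheorem}[Small examples]\label{teo:enumeration}\hfill
\begin{enumerate}[label=(\roman*)]
\item Exactly six Hopf handlebody-links with $\chi=-1$ have a finite symmetry group. Only one of them is simple.
\item A non-simple Hopf handlebody-knot of genus $g\geq2$ with a finite symmetry group exists if and only if $g\geq5$.
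\end{enumerate}
\end{mtheorem}

We prove Theorem \ref{teo:finite} in Section \ref{subsec:finite}, Theorems \ref{teo:symmetry} and \ref{teo:classification} in Section \ref{subsec:symm}, and Theorem \ref{teo:enumeration} in Section \ref{sec:enumeration}.

\section{Decomposition, finiteness and symmetry}

Write $X=E(V)$, $F=\partial V$, $\M=\MCG(S^3,V)$ and $\M_+=\MCG_+(S^3,V)$. Let $F_h$ be the union of the components of $F$ of genus at least two. Let $r$ be the reflection in $S_\ast$. Under \ref{F1}, we take $V$ to be $r$-invariant. Fix a ball $B^+$ bounded by $S_\ast$, and call $Y^+=Y\cap B^+$ the \emph{upper half} of $Y$.

\subsection{Twists}
A non-trivial multitwist of $F$ that extends over both $V$ and $X$ gives an element of infinite order in $\M$. We use two known facts.

\begin{lemma}\label{lm:twist}
Let $M$ be a compact orientable $3$-manifold.
\begin{enumerate}[label=(\roman*)]
\item If a curve $c\subset\partial M$ is null-homotopic in $M$, then $T_c$ extends over $M$. If disjoint curves $c,d\subset\partial M$ are homotopic in $M$, then $T_cT_d^{-1}$ extends over $M$.
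\item \cite[Theorem 1]{McC} Let $c_1,\dots,c_k\subset\partial M$ be disjoint, essential and pairwise non-isotopic. If a product of non-zero powers of all the $T_{c_i}$ extends over $M$, then each $c_i$ bounds a disk in $M$ or cobounds an incompressible annulus with some other $c_j$.
\end{enumerate}
\end{lemma}

Part (i) is obtained by twisting along the disks or the annulus provided by Dehn's lemma and its extension in \cite{SW}. The next lemma is also standard.

\begin{lemma}\label{lm:standard}
If $V$ is not irreducible, or if $X$ contains an essential torus, then $\M$ is infinite.
\end{lemma}
\begin{proof}
If a sphere meets $V$ in one essential disk, twist along it. Otherwise a splitting sphere, or, when $X$ is irreducible, an essential torus, cuts $X$ into $X_1$ and $X_2$, where $X_1$ contains a component of $F_h$. This gives a non-trivial splitting $\pi_1X=A\ast_CB$. The group $A=\pi_1X_1$ is torsion-free. It has trivial center, since it is a non-trivial free product or the group of a compact aspherical manifold with negative Euler characteristic.

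Slide the ball containing $X_2$ along a loop $z\in A$, or twist along the torus in the direction $z\in C$. The induced automorphism is the identity on $A$ and conjugation by $z$ on $B$. If its $k$-th power is inner, $k>0$, then the conjugating element centralizes $A$, so it lies in $A$ and is trivial. Thus $z^k$ centralizes $B$. For the sphere, this fails for every $z\neq1$. For the torus, it fails for some $z$, since otherwise the center of $B$ would have rank two and $X_2$ would be $T^2\times I$.
\end{proof}

In particular, allowing $\Lambda$ to be disconnected gives no new finite groups.

Assume \ref{F1}. Let $\mu_s\subset F$ be the meridian of the tube around a strand $s$, and let $l_\epsilon\subset F$ be the core of the wall of the tunnel of a triplet $\epsilon$. These curves cut $F_h$ into spheres with holes, one for each vertex $v$ of $G$, with one hole for each half-edge at $v$. As all valences are at least three, the curves $\mu_s,l_\epsilon$ are essential and pairwise non-isotopic. For faces $f\neq g$ at $v$, let $c_v(f,g)$ be the $r$-invariant circle in $\partial B_v$ that meets $S_\ast$ once in $f$ and once in $g$. If $f,g$ are consecutive at $v$, it is isotopic to some $\mu_s$ or $l_\epsilon$. Otherwise it is non-peripheral in the holed sphere of $v$, and is isotopic to none of the other curves just defined.

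\begin{lemma}\label{lm:F12}
If $\M$ is finite, then \ref{F1} and \ref{F2} hold.
\end{lemma}
\begin{proof}
By Lemma \ref{lm:standard} and \cite[Theorem 3.2]{Wan}, \ref{F1} holds and $X$ is irreducible and atoroidal. In particular, a torus in $X$ that separates components of $V$ is incompressible, and hence $\partial$-parallel.

A $2$-edge cut of $G$ gives a sphere that meets $V$ in two disks, bounded by $\mu_s$ and $\mu_{s'}$. If $s\neq s'$, then $T_{\mu_s}T_{\mu_{s'}}^{-1}$ is non-trivial and extends over $V$ and $X$. If $s=s'$, tube the sphere along the part of $s$ between the two disks. The resulting torus has a component of $F_h$ on each side, so it is not $\partial$-parallel. Finally, two rings on one strand can be slid together and enclosed by a torus, and so can a closed strand and a ring on it. Again the torus is not $\partial$-parallel.
\end{proof}

\subsection{JSJ-decomposition}
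Assume \ref{F1} and \ref{F2}. Let $N\supset V$ be a regular neighborhood of $G$, formed from the balls at its vertices and tubes around its edges. Then $\overline{N-V}$ has one component $X_s$ for each strand $s$. It is a trivial circle bundle in which $\mu_s$ and the curves $l_\epsilon$ along $s$ are fibers. It has one frontier annulus for each edge of $s$. Its base is an annulus if $s$ is closed or carries a ring, and a disk otherwise.

Tutte's decomposition \cite{Tut} writes $G$ as a tree of \emph{components} glued along \emph{virtual edges}. Each component is a simplicial $3$-connected graph, a \emph{polygon} (a cycle of length at least three), or a \emph{dipole} (two vertices joined by at least three edges). No two polygons and no two dipoles are adjacent, and each edge of $G$ lies in one component. Every $2$-separation of $G$ comes from a virtual edge or from splitting a polygon or dipole. So the dipoles correspond to the bonds. Also, two faces with at least three common vertices are the faces of a polygon on those vertices, and two faces with exactly two common vertices are faces of a dipole or the sides of an edge of a $3$-connected component. By \ref{F2}, a polygon contains at most one edge of $G$.

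Each virtual edge gives an $r$-invariant sphere that meets $G$ in two vertices. These spheres cut $\overline{S^3-N}$ into the exteriors of the components, each having one frontier annulus for each of its edges. There are three types.
\begin{itemize}
\item For a $3$-connected component, the exterior minus its frontier is hyperbolic of finite volume with geodesic boundary. Its upper half is the right-angled ideal polyhedron on the medial graph, which exists by the Andreev--Thurston theorem \cite[Chapter 13]{Thu}. We call this exterior a \emph{hyperbolic piece}.
\item For a dipole on $\{u,v\}$, the exterior is $P\times I$, where $P$ is a sphere with one hole for each edge. The two copies of $P$ lie in $\partial W_u$ and $\partial W_v$.
\item For a polygon, the exterior is a trivial circle bundle over a disk.
\end{itemize}

If $s$ is a connector, then $X_s$ is an I-bundle over an annulus, with fibers running from the tube around $s$ to the tunnel wall. Together with the dipole exteriors, these form one \emph{I-bundle piece} for each component of the bond graph. For any other strand $s$, unite $X_s$ with the adjacent polygon exteriors. If the result is a solid torus with just two frontier annuli, then it is adjacent to a hyperbolic piece, and we absorb it into that piece as a collar. The remaining unions and the remaining polygon exteriors are the \emph{Seifert pieces}. Let $\J$ be the union of the annuli along which the pieces are glued.

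\begin{lemma}\label{lm:jsj}
Every homeomorphism of $X$ can be isotoped to preserve $\J$ and the types of the pieces. Every essential annulus in $X$ is isotopic to a component of $\J$ or to a vertical annulus in an I-bundle piece or a Seifert piece. Moreover, $X$ is atoroidal.
\end{lemma}
\begin{proof}
Double $X$ along $F_h$. The double of $\J$ is a union of tori. It cuts the double into finite-volume hyperbolic manifolds and circle bundles over surfaces of negative Euler characteristic. Where two circle bundles meet, one comes from an I-bundle piece and the other from a Seifert piece, so their fibers do not match. Hence these tori are the JSJ tori of the double, and $\J$ is the characteristic surface of $X$. The assertions follow from its uniqueness and the enclosing property \cite{JS,Joh}. Indeed, the I-bundle pieces contain no incompressible torus, and each Seifert piece is a solid torus or a collar of a torus in $\partial X$.
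\end{proof}

The following is a standard consequence of hyperbolization.

\begin{lemma}\label{lm:rigid}
If $\J\neq\emptyset$, then the restriction $\M\to\MCG(F_h)$ is injective, and $V$ is Nielsen realizable.
\end{lemma}
\begin{proof}
We use Thurston's hyperbolization theorem and the quasiconformal parametrization; see \cite[Chapter 7]{CM}. They show that each marked conformal structure on $F_h$ is the conformal boundary of a unique marked geometrically finite hyperbolic structure on the interior of $X$ with cusps only at the tori. Since $X$ is not an I-bundle, homotopic homeomorphisms of $X$ are isotopic. So a mapping class of $X$ that fixes the conformal structure is represented by a unique isometry. If the class is trivial on $F_h$, this isometry is the identity. As $\MCG(V\ \mathrm{rel}\ F)$ is trivial, injectivity follows.

By Kerckhoff \cite{Ker}, a finite subgroup of $\M$ fixes some conformal structure on $F_h$, so it acts on $X$. The action extends over the handlebodies of higher genus by the uniqueness of their Schottky uniformizations. On the tori it is Euclidean and preserves the meridian slopes, so it extends radially over the solid tori.
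\end{proof}

\begin{lemma}\label{lm:F3}
If $\M$ is finite, then \ref{F3} holds or $V\simeq V_\circ$.
\end{lemma}
\begin{proof}
Suppose two connectors $s,s'$ meet the bond $\{u,v\}$ and have pivots $v$ and $u$, respectively. Let $P\times I$ be the exterior of this dipole, and let $a,b\subset\partial P$ correspond to the edges of $s,s'$. Choose a pair of pants in $P$ with boundary $a\cup b\cup d$, and put $\psi=T_aT_bT_d^{-1}$. We use subscripts for the copies on $\partial W_u$ and $\partial W_v$. Since $a_u=\mu_s$ is a meridian, $b_u$ and $d_u$ are homotopic in $V$, so $\psi_u$ extends over $V$. Since $b_v=\mu_{s'}$, so does $\psi_v$. Thus $\psi_u\psi_v^{-1}$ extends over $V$ and $X$. The other four curves are homotopic in $V$ to curves $l_\epsilon$, so they are not meridians. Hence $\mu_s$ occurs only once and the multitwist is non-trivial, a contradiction.

Now suppose a component of the bond graph, with pivot $v$, contains a cycle. Its I-bundle piece is a product $\Sigma\times I$ with $\Sigma\times0\subset\partial W_v$. Let $s$ be a connector in the cycle, and write $\mu_s=\kappa\times1$. The cycle gives a curve $\lambda\subset\Sigma^+$ that crosses $\kappa$ once, and $\lambda\times0$ bounds a disk in the ball $W_v^+$. Let $\delta$ be the boundary of a regular neighborhood of $\kappa\cup\lambda$. It is a commutator of $\kappa$ and $\lambda$, so both $\delta\times0$ and $\delta\times1$ are meridians. Therefore $T_{\delta\times0}T_{\delta\times1}^{-1}$ extends over $V$ and $X$, and the two curves must be isotopic in $F$.

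It follows that $\delta$ is peripheral, so $\Sigma$ is a one-holed torus. Thus the component consists of a single dipole with three edges, two of which form $s$. Let $u,v$ be its vertices and $f,g$ the sides of the third edge. Then $c_u(f,g)$ and $c_v(f,g)$ are isotopic, so they encircle the two ends of an open strand. The first and last edges of that strand both have sides $f,g$, so they coincide by \ref{F2}. Hence $G$ is a theta graph. The third edge meets no chord, so it carries a ring, and $V\simeq V_\circ$.
\end{proof}

\begin{lemma}\label{lm:exception}
If $V=V_\circ$, then $\M\cong D_4$ and $\M_+\cong\Z_2^2$.
\end{lemma}
\begin{proof}
In the notation above, the pieces are $\Sigma\times I$ and a collar of the torus in $\partial X$. Meridians have algebraic intersection number zero, so $\kappa\times1$ and $\lambda\times0$ are the only non-peripheral meridians in $\Sigma\times\partial I$. Hence $\M$ acts on $H_1(\Sigma)$ by signed permutations of $\kappa,\lambda$, which gives a homomorphism $\M\to D_4$.

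An element of the kernel does not exchange the two ends of $\Sigma\times I$, so it is isotopic to the identity there. It is trivial on the boundary of the ring, since it preserves the orientation, the meridian and the oriented fiber. On $F_h$ it is a power of $T_\delta$, and this power is zero by Lemma \ref{lm:twist}(ii) applied to $X$. By Lemma \ref{lm:rigid}, the kernel is trivial.

In $S^3\subset\mathbb C^2$, take as a spine the link $\{zw=0\}$, the arc $\{(\cos t,\sin t)\mid0\leq t\leq\pi/2\}$, and a small round circle around its midpoint. The spine is invariant under $(z,w)\mapsto(\bar z,w)$ and $(z,w)\mapsto(w,z)$. These maps generate $D_4$, and its orientation-preserving subgroup is $\Z_2^2$.
\end{proof}

\subsection{Upright curves}
Assume \ref{F1}--\ref{F3} from now on. Each I-bundle piece is then a product $\Sigma\times I$, where $\Sigma$ is planar and $\Sigma^+$ is a disk. In particular, $\J\neq\emptyset$. We call $\Sigma\times0$ and $\Sigma\times1$ \emph{windows}.

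An essential curve in $F$ is \emph{upright} if it is $r$-invariant and meets $S_\ast$ in two points. \emph{A multicurve in a window whose isotopy class is $r$-invariant consists of upright curves, up to isotopy.} To see this, make it geodesic in an invariant metric. Each component meets $S_\ast$, because the two halves of the window are disks. So it meets its mirror image and therefore equals it.

Let $Q$ be a connected subsurface of a window, bounded by $n\geq3$ upright curves. Then $Q^+$ is a $2n$-gon, and we call its $n$ sides in $S_\ast$ the \emph{feet} of $Q$. Up to isotopy, there is exactly one upright curve $c(x,y)\subset Q$ for each pair of distinct feet $x,y$. It is peripheral when $x,y$ are consecutive. Two such curves cross when their feet alternate, and their upper halves then meet once. If $n\geq4$, we call $Q$ a \emph{panel}.

Let $\widetilde V$ be the union of the universal covers of the components of $V^+$. We call the components of the preimage of $V\cap S_\ast$ \emph{floors}. By a \emph{lift} of an upright curve or a panel we mean a lift of its upper half to $\partial\widetilde V$.

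\begin{lemma}\label{lm:dictionary}
The edges of $\Theta$ correspond bijectively to the isotopy classes of the following curves: the components of $\partial\J$, the fibers in the tori of $F$, and the upright curves in the windows. Moreover:
\begin{enumerate}[label=(\roman*)]
\item Two distinct edges have the same outer node if and only if they cobound an annulus in $X$.
\item An edge has inner node $\ast$ if and only if it is a meridian, and if and only if its lifts have both ends on one floor.
\item Two edges that are not meridians have the same inner node if and only if they are homotopic in $V$, and if and only if they have lifts joining the same two floors.
\end{enumerate}
\end{lemma}
\begin{proof}
The edges \ref{E1} and \ref{E2} are the curves of the same names. By the description of Tutte's decomposition, they are the components of $\partial\J$, the fibers in the tori, and the upright curves in the copies of the surfaces $P$. Any other upright curve in a window joins two feet that meet no common $P$. It is specified by a side of the I-bundle and the shortest path of dipoles between the two feet, with a face at each end. These are the edges \ref{E3}.

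The edges at an outer node are the fibers in $F$ of one Seifert piece, or the boundary of one annulus of $\J$ not adjacent to a Seifert piece, or the two copies of one non-peripheral upright curve in some $\Sigma$. So (i) follows from Lemma \ref{lm:jsj}.

For (ii) and (iii), note that $V$ is equivariantly homotopy equivalent to a graph $K$. Its fixed subgraph $K_0$ has a vertex for each sector, an edge for each open strand, and a circle for each closed strand. For each $W_v$, including the rings, $K$ has two more vertices $v^+$ and $v^-$, each joined to all the sectors at $v$. In the universal cover of $K^+$, the floors become disjoint subtrees. If the ends of a lift lie on the same floor, the curve is null-homotopic. Otherwise let $\alpha$ be the projection of the shortest path between the two floors. The curve is homotopic to $\alpha\cdot(r\alpha)^{-1}$. This loop is cyclically reduced, because the first and last edges of $\alpha$ are not in $K_0$. It determines $\alpha$ up to reversal: $\alpha$ is the smallest subpath that contains all its edges above $K_0$ and none below. Finally, the inner node is the reduced word that records $\alpha$.
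\end{proof}

Call a panel \emph{tight} if none of its upright curves, including the peripheral ones, is a meridian. Equivalently, the feet of a lift lie on distinct floors.

\begin{lemma}\label{lm:tight}
If $Q$ is tight, then $\pi_1Q$ is a free factor of the fundamental group of its component of $V$. In particular, curves in $Q$ that are homotopic in $V$ are isotopic in $Q$.
\end{lemma}
\begin{proof}
By \ref{F3}, the window containing $Q$ lies in $\partial W$, where $W$ is a single $W_v$ or a tree of distinct handlebodies $W_u$ joined by connectors. Thus $W$ is cut off from $V$ by disks, and $W^+$ is a ball that meets $S_\ast$ in disks. So $W$ is homotopy equivalent to a graph with two vertices and one edge for each of these disks. By tightness, distinct feet of $Q$ lie on distinct disks, so $Q$ corresponds to a subgraph.
\end{proof}

\begin{definition}
A \emph{stack} is a sequence $Q_1,\dots,Q_{2k}$ of disjoint panels with homeomorphisms $h_j:Q_j\to Q_{j+1}$ that take upright curves to upright curves, up to isotopy. For $j$ odd, $h_j$ moves points along the fibers of an I-bundle piece. For $j$ even, $h_j$ is homotopic in $V$ to the inclusion. The stack is \emph{closed} if it has a further map $h_{2k}:Q_{2k}\to Q_1$ of the second kind, and \emph{capped} if neither $Q_1$ nor $Q_{2k}$ is tight.
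\end{definition}

We use $h_1,\dots,h_{2k-1}$ to identify all the panels with one surface $Q$, and write $e_j\subset Q_j$ for the copy of a curve $e\subset Q$.

\begin{lemma}\label{lm:stack}
Suppose a stack has panels with $n$ feet, and $a,b\subset Q$ are upright curves such that $a_1$ and $b_{2k}$ are meridians. Unless $n=4$ and $a$ crosses $b$, the group $\M$ is infinite and $\Theta$ contains a cycle.
\end{lemma}
\begin{proof}
Write $a=c(x,x')$ and $b=c(y,y')$. We use two observations. If one boundary curve of a pair of pants is a meridian, then the other two are homotopic in $V$. If $e$ is non-peripheral, then $e_1$ is not isotopic to a curve in any other panel.

If $a,b$ do not cross, choose an essential pair of pants in $Q$ with boundary $a\cup d\cup e$ and $b\in\{a,d\}$, and put $\psi=T_aT_dT_e^{-1}$. If they cross, put
\[
\psi=T_{c(x,y)}\,T_{c(x',y)}^{-1}\,T_{c(x',y')}\,T_{c(x,y')}^{-1}.
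\]
In both cases the copies $\psi_1$ and $\psi_{2k}$ extend over $V$, by Lemma \ref{lm:twist}(i). Hence $\psi_1\psi_2^{-1}\psi_3\cdots\psi_{2k}^{-1}$ extends over $V$ and $X$. By the hypothesis, $\psi$ involves a non-peripheral curve, so this multitwist is non-trivial.

For feet $z\neq w$, the $2k$ copies of $c(z,w)$ form a walk $\omega(z,w)$ in $\Theta$ between inner nodes. Let $\omega(z,z)$ be the constant walk at $\ast$. For every foot $z$, the walks $\omega(x,z)$ and $\omega(x',z)$ start at the same node, and $\omega(z,y)$ and $\omega(z,y')$ end at the same node. If $a\neq b$, consider the closed walk
\[
\omega(x,y)\,\omega(x,y')^{-1}\,\omega(x',y')\,\omega(x',y)^{-1}.
\]
If $a=b$, take a third foot $z$ and consider the closed walks $\omega(x,x')$ and $\omega(x,z)\,\omega(x',z)^{-1}$. In either case, the non-constant factors come from distinct curves of $Q$, and one of these is non-peripheral. Its copy in $Q_1$ is traversed exactly once by a closed walk, so it lies on a cycle.
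\end{proof}

\subsection{Finiteness}\label{subsec:finite}
The curves in a cycle of $\Theta$ may cross, so a cycle does not directly give a multitwist. The next proof deals with the crossings.

\begin{theorem}\label{teo:cycle}
If $\Theta$ contains a cycle, then $\M$ is infinite.
\end{theorem}
\begin{proof}
Let $Z$ be an embedded cycle. Each curve $c\in Z$ has two neighbors in $Z$: an outer one, and an inner one that we denote by $c'$. If $c$ is non-peripheral in a window, its outer neighbor is its copy in the opposite window. Put the curves of $Z$ in minimal position, $r$-invariantly and compatibly with the product structures $\Sigma\times I$. If they are disjoint, twisting along them with alternating signs gives a non-trivial multitwist that extends over $V$ and $X$, by Lemmas \ref{lm:twist} and \ref{lm:dictionary}.

Otherwise, call a connected component of their union a \emph{cluster} if it contains more than one curve. Each cluster fills a panel and meets all its feet. These panels are disjoint from one another and from the other curves of $Z$, and they come in opposite pairs. Let $n$ be the largest number of feet among them.

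\smallskip
\noindent\textbf{Step 1: constructing a stack.}
Let $Q$ be one of these panels that is tight and has $n$ feet, and fix a lift $\widetilde Q$. For $c$ in its cluster, Lemma \ref{lm:tight} shows that $c'$ is not in the cluster, so $c'$ misses $Q$. Choose a lift $\tilde c'$ that joins the same two floors as the lift $\tilde c\subset\widetilde Q$. Together with paths in these two floors, the two arcs form a loop $\lambda_c\subset\partial\widetilde V$.

Any two loops in the boundary of a simply connected $3$-manifold have even intersection number. If $c,d$ cross in $Q$, then their four floors are distinct and $\tilde c$ meets $\tilde d$ once. Comparing $\lambda_c$ and $\lambda_d$, we find that $\tilde c'$ crosses $\tilde d'$. Hence all the $\tilde c'$ lie in one lift $\widetilde Q'$ of the panel $Q'$ of another cluster. This lift has a foot on each of the $n$ floors met by $\widetilde Q$. By the maximality of $n$, it has no other feet, so $Q'$ is tight.

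The disks $\widetilde Q$ and $\widetilde Q'$ are disjoint in the planar surface $\partial\widetilde V$, so they meet the $n$ floors in opposite cyclic orders. Take an orientation-reversing homeomorphism between them that matches feet on the same floor. Since the floors and the components of $\widetilde V$ are contractible, it is homotopic to the inclusion by a homotopy that keeps the feet in the floors. Projecting and doubling, we obtain a homeomorphism $Q\to Q'$ that commutes with $r$ and is homotopic in $V$ to the inclusion.

The assignment $Q\mapsto Q'$ is an involution, because $c\mapsto c'$ is. Alternating it with the passage to the opposite panel, we obtain a stack that is capped or closed. All its maps reverse the orientation of $F$ and preserve upper halves.

\smallskip
\noindent\textbf{Step 2: the capped case.}
By Lemma \ref{lm:stack}, we are done unless $n=4$ and $a$ crosses $b$ for every possible choice of $a$ and $b$. In that case $a_1$ is the only upright meridian in $Q_1$, and the cluster in $Q_1$ is $a_1\cup b_1$. The inner neighbor of $b_1$ is not a meridian, so it lies outside $Q_1$, and we may form $\lambda_{b_1}$ as in Step 1. Both ends of $\tilde a_1$ lie on one floor. This floor differs from the two floors of $\tilde b_1$, since no boundary curve of $Q_1$ is a meridian. Closing up $\tilde a_1$ in its floor gives a loop that meets $\lambda_{b_1}$ once, a contradiction.

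\smallskip
\noindent\textbf{Step 3: the closed case.}
The monodromy $h=h_{2k}\cdots h_1$ preserves the polygon $Q_1^+$ and its orientation. So it permutes the boundary curves of $Q_1$ in orbits of a common length $q$. We claim that $q=1$.

Choose a loop $\gamma\subset B^+$ that crosses $F$ only once in the interior of each $Q_j^+$. For $j$ odd, it runs from $Q_j$ to $Q_{j+1}$ along a fiber. For $j$ even, it follows the projection of a path $\tilde\gamma_j\subset\widetilde V$ between the two lifts in Step 1. Let $c$ be a boundary curve of $Q_i$. We show that a homotopy from $c$ to $h_i(c)$ has algebraic intersection number zero with $\gamma$.

For $i$ odd, the vertical annulus misses $\gamma$. For $i$ even, the homotopy is the double of a singular disk in $V^+$. The boundary of any lift $\Delta$ of this disk consists of two sides of lifted panels and paths in two floors. The endpoints of $\tilde\gamma_j$ can be joined in $\partial\widetilde V$ by a path through their two lifted panels and any one of their $n$ common floors. Choosing a floor that misses $\partial\Delta$ gives a path that misses $\partial\Delta$. As the components of $\widetilde V$ are simply connected, $\Delta\cdot\tilde\gamma_j=0$, as required.

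Hence $\lk(c,\gamma)$ is constant along each $h$-orbit of oriented boundary curves of $Q_1$. So $q$ divides $\lk(\partial Q_1,\gamma)=\pm1$, and the claim follows. Thus $h$ fixes each upright curve up to isotopy. For a non-peripheral upright curve $e$, the non-trivial multitwist $T_{e_1}T_{e_2}^{-1}\cdots T_{e_{2k}}^{-1}$ extends over $V$ and $X$.
\end{proof}

For the converse, let $\M_0<\M_+$ consist of the classes that fix the \emph{oriented} isotopy class of every component of $\partial\J$ and of the fiber in every torus of $F$. By Lemma \ref{lm:jsj}, it is a normal subgroup of finite index in $\M$.

\begin{theorem}\label{teo:forest}
If $\M$ is infinite, then $\Theta$ contains a cycle.
\end{theorem}
\begin{proof}
A hyperbolic piece has a finite mapping class group and meets $F$ in planar surfaces, whose pure mapping class groups are torsion-free. So $\M_0$ acts trivially on these surfaces. On a piece $\Sigma\times I$, it acts through a group $H$ of pure mapping classes of $\Sigma$, and $r$ normalizes $H$.

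By Ivanov \cite[Chapter 7]{Iva}, $H$ has a canonical reduction system. This multicurve is invariant under the normalizer of $H$, and on each complementary component, $H$ either acts trivially or contains a pseudo-Anosov class. Being $r$-invariant, the system consists of upright curves. Let $\sigma\subset F$ be the multicurve formed by both copies of all these systems, $\partial\J$, and a fiber in each torus, with parallel copies discarded. Its curves are edges of $\Theta$, and it cuts $F$ into planar surfaces. Call one of these \emph{active} if $\M_0$ acts on it non-trivially. The active surfaces are panels, and they come in opposite pairs.

\smallskip
\noindent\textbf{Case 1: no surface is active.}
By Lemma \ref{lm:rigid}, some element of $\M_0$ restricts to a non-trivial multitwist along curves of $\sigma$. Consider the subgraph of $\Theta$ formed by the curves with non-zero exponent. By Lemma \ref{lm:twist}(ii), applied to $V$ and to $X$, and Lemma \ref{lm:dictionary}, no node other than $\ast$ has valence one in this subgraph. A finite forest with an edge has at least two such nodes, so the subgraph contains a cycle.

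\smallskip
\noindent\textbf{Case 2: some surface is active.}
Let $n$ be the largest number of feet of an active panel. Suppose $Q$ is a tight active panel with $n$ feet, and $\phi\in\M_0$ is pseudo-Anosov on $Q$. We construct a partner for $Q$ inside $V$.

Let $\sigma'\subset\sigma$ consist of the curves that are not meridians. Compress $F-\sigma'$ into $V$ as far as possible, beginning with the meridians in $\sigma$. Remove the resulting compression bodies from $V$, and let $M$ be the remaining component that contains the incompressible surface $Q$, or a parallel copy of it. By the uniqueness of characteristic compression bodies (\cite[Theorem 2.1]{Bon}, and \cite[Chapter 3]{CM} for the relative version), we may assume $\phi(M)=M$. The surface $\partial M-\sigma'$ is incompressible in $M$. Also, no disk in $M$ meets $\sigma'$ exactly once, since banding two copies along that curve of $\sigma'$ would give a compressing disk. So Johannson's theory applies to $M$, with the boundary pattern given by annuli around $\sigma'$ and their complement.

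By \cite[Corollary 27.6]{Joh}, some power of $\phi|_M$ is a product of twists along essential annuli, and so is supported in the characteristic submanifold. The intersection of this submanifold with $Q$ is $\phi$-invariant up to isotopy. As $\phi|_Q$ is pseudo-Anosov, $Q$ must be a horizontal boundary component of a characteristic I-bundle. This bundle is a product, since otherwise two boundary curves of $Q$ would be homotopic in $V$, contrary to Lemma \ref{lm:tight}. Let $Q'$ be its other horizontal boundary component.

The surface $Q'$ is an essential subsurface of a component $R^\ast$ of $\partial M-\sigma'$. In turn, $R^\ast$ arises from a component $R$ of $F-\sigma$ by capping off meridians and compressing. Every curve in $Q$ is thus homotopic in $V$ into $R$. If $R$ were not active, $\phi$ would fix all these curves up to homotopy in $V$, and hence in $Q$, which is absurd. So $R$ is active and has at most $n$ boundary curves. Since $R$ is planar, each capping, each compression, and each passage to a proper essential subsurface decreases the number of boundary curves. But $Q'$ has $n$ boundary curves, so $Q'=R$ up to isotopy.

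The fibers give a homeomorphism $h:Q\to Q'$ that is homotopic in $V$ to the inclusion, so $Q'$ is tight. If $c\subset Q$ is upright, then $h(c)$ and $rh(c)$ are both homotopic to $c$ in $V$. By Lemma \ref{lm:tight} they are isotopic, so $h(c)$ is upright. The assignment $Q\mapsto Q'$ is an involution. Alternating it with the passage to the opposite panel, we obtain a stack of active panels with $n$ feet that is closed or capped.

If the stack is closed, the non-peripheral upright curves in its panels form a non-empty subgraph of $\Theta$ in which every node has valence at least two. So $\Theta$ contains a cycle.

If it is capped, Lemma \ref{lm:stack} gives a cycle unless $n=4$ and $a$ crosses $b$. In that case, take an element $\phi\in\M_0$ that is pseudo-Anosov on $Q_1$. The meridians $a_1$ and $\phi(a_1)$ intersect essentially. An outermost arc of intersection of their disks gives a subarc of $\phi(a_1)$ that is essential in one of the two pairs of pants of $Q_1-a_1$. Surgery of the disk bounded by $a_1$ along the corresponding outermost disk shows that a boundary curve of $Q_1$ is a meridian. We apply Lemma \ref{lm:stack} with this curve in place of $a$.
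\end{proof}

\subsection*{Proof of Theorem \ref{teo:finite}}
The group of $V_\circ$ is finite by Lemma \ref{lm:exception}. For any other $V$, conditions \ref{F1}--\ref{F3} are necessary by Lemmas \ref{lm:F12} and \ref{lm:F3}. When they hold, finiteness is equivalent to \ref{F4} by Theorems \ref{teo:cycle} and \ref{teo:forest}. \qed

\subsection{Symmetry classification}\label{subsec:symm}
Assume \ref{F1}--\ref{F4}, so that $\M$ is finite.

\begin{lemma}\label{lm:central}
The group $\M_0$ is trivial. The class of $r$ is the only orientation-reversing element of $\M$ that reverses every component of $\partial\J$ and every fiber in the tori of $F$. In particular, it is central.
\end{lemma}
\begin{proof}
An element of $\M_0$ has finite order, so it is trivial on each of the planar surfaces into which $\partial\J$ cuts $F_h$. It is therefore a multitwist of finite order on $F_h$, and is trivial by Lemma \ref{lm:rigid}. The reflection $r$ has the stated property, and any two elements with this property differ by an element of $\M_0$. The property is invariant under conjugation.
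\end{proof}

On a Seifert piece, $r$ reflects each fiber. Wherever the base is an annulus, cap off with a disk the boundary circle that corresponds to a torus of $F$. The upper half of every piece is then a polyhedron. It is a prism for a Seifert or I-bundle piece, and a medial polyhedron with truncated vertices for a hyperbolic piece.

\begin{definition}
The complex $\Pi$ is the union of these polyhedra, glued along $\J^+$, with the following marks.
\begin{itemize}
\item Each face is marked as coming from $\J$, $F_h$ or $S_\ast$.
\item Each capped prism is marked as coming from a ring or a closed strand.
\item In each face coming from $F_h$, a pair of sides in $S_\ast$ is marked if the upright curve through them is an edge of $\Theta$ ending at $\ast$.
\end{itemize}
An \emph{isomorphism} is a cellular homeomorphism that respects all the marks, taken up to cellular isotopy.
\end{definition}

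Thus $\Pi$ is read off from Tutte's decomposition of $G$, the chords and the rings. Let $V'$ also satisfy \ref{F1}--\ref{F4}, and use primes for its data.

\begin{lemma}\label{lm:double}
The double of an isomorphism $\psi:\Pi\to\Pi'$ extends to a homeomorphism $\hat\psi:(S^3,V)\to(S^3,V')$. Every homeomorphism $(S^3,V)\to(S^3,V')$ is isotopic to $\hat\psi$ or $\hat\psi r$ for exactly one $\psi$.
\end{lemma}
\begin{proof}
We may assume that $\psi$ preserves the parts added by capping. Its double is then a homeomorphism $\hat\psi:X\to X'$ that commutes with $r$. On the tori, it preserves the slope of the fibers and the slope of the curves in $S_\ast$. The first is the meridian for a closed strand and the second is the meridian for a ring, so $\hat\psi$ extends over the solid tori.

Let $U$ be any other component of $V$, and let $U'\subset V'$ be bounded by $\hat\psi(\partial U)$. Let $\mu$ be the union of the curves $\mu_s$ in $\partial U$, and let $D$ be its dual graph. Then $D$ is also the dual graph of $\mu^+$ in $(\partial U)^+$, and it is homotopy equivalent to $U^+$. Because of the marks, $\hat\psi(\mu)$ bounds disjoint disks in $U'$. These give a map $U'\to D$ whose restriction to $U'^+$ is surjective on $\pi_1$. The same argument applies to $\psi^{-1}$, so the free groups $\pi_1U'^+$ and $\pi_1D$ have equal rank, and the surjection is an isomorphism. Hence $\hat\psi$ takes every loop in $(\partial U)^+-\mu$ to a null-homotopic loop in $U'$. These loops include the boundaries of the sectors, pushed upward, and together with $\mu$ they contain a complete system of meridians of $U$. So $\hat\psi$ extends over $U$.

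Now let $g:(S^3,V)\to(S^3,V')$ be a homeomorphism. We may assume $g(\J)=\J'$, and $grg^{-1}$ is isotopic to $r$ by Lemma \ref{lm:central}. Recall that isotopic involutions of a surface of negative Euler characteristic are conjugate by a homeomorphism isotopic to the identity. So $g$ is isotopic to a map commuting with $r$ on $F_h$, and also on each I-bundle piece. The same holds on each hyperbolic piece by Mostow rigidity.

Give each of these pieces, and each component of $F_h$, a sign according to whether the equivariant map preserves upper halves. On a non-annular component of $F_h-\partial\J$, the sign depends only on the isotopy class of the map. So a piece has the same sign as the components of $F_h$ that it meets. The union of $F_h$ and the non-Seifert pieces is connected, so all signs agree. After replacing $g$ with $gr$ if necessary, we may assume that upper halves are preserved. The equivariant maps then fit together, up to cellular isotopy, on the non-Seifert polyhedra and the lateral faces of the Seifert prisms. They extend over these prisms to an isomorphism $\psi$. The class $\hat\psi^{-1}g$ lies in $\M_0$, so it is trivial.

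For uniqueness, suppose $\psi\in\Aut(\Pi)$ and $\hat\psi$ is isotopic to the identity or to $r$. Then $\psi$ preserves the upper half of each non-annular component of $F_h-\partial\J$, together with each of its three or more sides in $\J$. So $\psi$ is trivial on these faces, and hence on the connected complex $\Pi$.
\end{proof}

\subsection*{Proof of Theorems \ref{teo:symmetry} and \ref{teo:classification}}
Nielsen realizability follows from Theorem \ref{teo:finite} and Lemma \ref{lm:rigid}, and the case of $V_\circ$ is Lemma \ref{lm:exception}. Otherwise, Lemma \ref{lm:central} gives $\M=\M_+\times\langle r\rangle$, and Lemma \ref{lm:double} gives $\Aut(\Pi)\cong\M/\langle r\rangle\cong\M_+$.

Let $\M$ act on $(S^3,V)$. The involution in the class of $r$ reverses orientation. On $F_h$ it is conjugate to $r$, so it has infinitely many fixed points. By Smith theory, its fixed set is a $2$-sphere. The group $\M_+$ commutes with the involution and so acts on this sphere. The action is faithful, because a non-trivial orientation-preserving periodic map of $S^3$ cannot fix a $2$-sphere pointwise. Hence $\M_+$ embeds in $O(3)$.

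Theorem \ref{teo:classification} follows from Lemma \ref{lm:double}, since one of $\hat\psi$ and $\hat\psi r$ preserves orientation. \qed

\section{Enumeration}\label{sec:enumeration}

A plane graph with disjoint chords and with rings arises from some $(\Lambda,\E)$ provided that each edge meets a chord or carries a ring. One makes each ring a bivalent vertex, and splits each vertex into a tree so that different chords lie at different vertices. We may therefore work directly with $G$.

\subsection{Proof of Theorem \ref{teo:enumeration}(i)}
If $\chi=-1$ and \ref{F1} holds, then $G$ is a theta graph, with vertices $u,v$ and edges $e_1,e_2,e_3$. Each vertex has at most one chord. Up to symmetry and sliding rings along strands, \ref{F2} leaves the following six possibilities.
\begin{center}
\begin{tabular}{l|l|c|c}
chords & rings & components & $\M_+$\\ \hline
$e_1e_2$ at $u$, $e_2e_3$ at $v$ & none & 1 & $\Z_2$\\
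$e_1e_2$ at $u$, $e_2e_3$ at $v$ & one & 2 & $\Z_2$\\
$e_1e_2$ at $v$ & on $e_3$ & 2 & $\Z_2^2$\\
$e_1e_2$ at $v$ & on $e_1$ and $e_3$ & 3 & $\Z_2$\\
$e_1e_2$ at $u$ and at $v$ & on $e_3$ & 3 & $\Z_2^2$\\
none & on $e_1,e_2,e_3$ & 4 & $S_3\times\Z_2$
\end{tabular}
\end{center}
The third is $V_\circ$. The others have no connectors, and $\Theta$ has only the edges \ref{E1}, so their groups are finite. For these five, an automorphism of $\Pi$ is determined by its effect on the prism $P^+\times I$, whose symmetry group is $\Aut(G)=S_3\times\Z_2$. The marks force it to preserve the chords. Conversely, each automorphism of $G$ that preserves the chords induces one of $\Pi$. This gives the last column. The last two columns distinguish the six handlebody-links, and only the first is simple by \cite[Main Theorem 2]{Wan}. \qed

\subsection{Proof of Theorem \ref{teo:enumeration}(ii)}
Suppose $V$ is a non-simple handlebody-knot with a finite symmetry group and $\chi\geq-3$. Since $V$ is connected, there are no rings, and some strand ends at each vertex of $G$. Since $G$ is neither a theta graph nor simplicial and $3$-connected, $\Theta$ has an edge \ref{E2}.

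Delete the edges \ref{E3} and collapse the tree \ref{E1} to a point. The resulting forest has a leaf other than that point. Its outer nodes have valence at least two, so this leaf is a pair of non-adjacent sectors. Thus some vertex $v$ has at least two chords, and hence valence at least five. The graph $G-v$ is connected and $\chi\geq-3$, so $v$ has valence exactly five and $G-v$ is a tree. As all valences in $G$ are at least three, this tree is a path with at most three vertices.

\smallskip
\noindent\textbf{Case 1: $G-v$ has one or two vertices.}
Then there is a bond $\{u,v\}$ with at least four faces, in which each hole of $P$ contains just one half-edge at $u$. The strand ending at $u$ gives a peripheral meridian in the copy of $P$ on $\partial W_u$. Since $v$ has only three sectors, the copy on $\partial W_v$ contains an upright meridian. These two copies form a stack, and $\M$ is infinite by Lemma \ref{lm:stack}, a contradiction.

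\smallskip
\noindent\textbf{Case 2: $G-v$ is a path $u_1u_2u_3$.}
Then $v$ is joined twice to each of $u_1,u_3$ and once to $u_2$. The two curves in $\partial W_v$ that enclose the double edges are edges \ref{E2}. Their outer nodes are the strands through $u_1u_2$ and $u_2u_3$. By \ref{F4}, their inner nodes lie outside the tree \ref{E1}. But $v$ has only one pair of non-adjacent sectors. So the two inner nodes coincide, and $\Theta$ contains a cycle, a contradiction.

\smallskip
For existence, let $n\geq4$. Let $G$ be the wheel with hub $v$ and rim vertices $p_0,\dots,p_{n-1}$, with the spoke $vp_0$ doubled. Take no rings, and take the strands
\[
p_0vp_1,\quad p_0vp_{n-1},\quad p_0p_1p_2,\quad vp_{n-2}p_{n-1}p_0,\quad vp_ip_{i+1}\ \ (2\leq i\leq n-3),
\]
where each of the first two uses consecutive edges at $v$. The strands cover $G$, and they join the handlebodies at their ends into one component. So $V$ is a handlebody-knot of genus $n+1$. It is not simple, because $G$ has a double edge \cite[Main Theorem 2]{Wan}. Conditions \ref{F1} and \ref{F2} hold, and there are no connectors. The only edges of $\Theta$ outside the tree \ref{E1} are $c_{p_0}(f,g)$ and $c_v(f,g)$, where $f,g$ are the triangles beside the bigon. They form a path of length two. It ends at a leaf, because two chords separate $\rho_v(f)$ from $\rho_v(g)$. Hence \ref{F4} holds, and the symmetry group is finite. \qed

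\begin{remark}\label{rem:examples}
In the second row of the table, put the ring on $e_1$. Then $\MCG(\Lambda_\E,\E)$ is trivial, whereas $\M_+\cong\Z_2$.

On the graph in Case 2, the strands $u_1vu_3$, $u_1vu_3u_2$ and $vu_2u_1$ give a handlebody-knot of genus four. Its exterior is $\partial$-irreducible and atoroidal by Lemma \ref{lm:jsj}, and yet its symmetry group is infinite. So the genus two criterion of \cite{FK} does not extend to Hopf handlebody-knots of higher genus.
\end{remark}

\end{document}
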